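# The number of stable matchings under intercorrelated preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a two-sided market, the two parties to a match seldom value it independently. Suppose that each pair formed from $n$ men and $n$ women receives an independent copy of a utility vector $(U,V)$, and let $S_n$ be the number of stable matchings. For independent $U$ and $V$, Pittel answered a question of Knuth by showing that $\mathbf E S_n\sim e^{-1}n\log n$. We treat dependent utilities. We prove that $\mathbf E S_n\le n^2$ for every joint law, and that zero-sum preferences attain this order. For all smooth strongly log-concave laws we determine the exact asymptotics of $\mathbf E S_n$, whose order is always $n\log n$. For the Gaussian copula with correlation $\cos\beta\in(-1,1)$ the result is $e^{-1}(1-\beta\cot\beta)\,n\log n$. We also show that, with high probability, all stable matchings lie near an explicit curve in utility space.

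**AMS subject classifications.** Primary 60C05, 91B68; secondary 05C70, 60G70.

**Keywords.** Gaussian copula, intercorrelated preferences, joint tail, matrix-tree theorem, stable matching.

## 1. Introduction

Stable matchings [10] are used to describe markets as different as medical residencies [21], school choice [1] and online dating [12]. A market can have many stable matchings, and random models indicate how many to expect. Most such models make a man's opinion of a woman independent of her opinion of him. However, shared interests make a match attractive to both parties, while a high fixed wage pleases one party at the expense of the other. Following [7], we call such preferences *intercorrelated*.

**Definition 1.1 (Intercorrelated market).** Let $(U_{ij},V_{ij})$, $1\le i,j\le n$, be independent copies of a vector $(U,V)$ with continuous marginal distributions. Man $i$ ranks the women by $U_{ij}$, and woman $j$ ranks the men by $V_{ij}$. Larger values are preferred.

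**Definition 1.2 (Stable matching).** A pair *blocks* a perfect matching if its members prefer each other to their partners. A matching is *stable* if no pair blocks it. We write $S_n$ for the number of stable matchings.

The law of $S_n$ depends only on the copula of $(U,V)$. Knuth [14] asked for the growth of $\mathbf E S_n$ in the independent case and gave an integral formula for it. With $H(u,t)=\Pr(U>u,V>t)$, his formula reads, for any law,
$$\mathbf E S_n=n!\;\mathbf E\prod_{i\ne j}\bigl(1-H(U_{ii},V_{jj})\bigr).\tag{1.1}$$
Pittel [17] used the factorization of $H$ under independence to prove that
$$\mathbf E S_n\sim e^{-1}n\log n.\tag{1.2}$$
He also obtained the *law of hyperbola* [18]: with high probability, the average ranks of the two sides have product about $n$ in every stable matching. See [16] for the second moment and [4, 19] for unbalanced markets.

Correlation can change (1.2) drastically. Mallows preferences produce exponentially many stable matchings [13], all nearly assortative [23]. For logit preferences with bounded scores, [3] gives a product law and an essentially subexponential bound on the count. For symmetric popularity weights, which model correlation across the two sides, [11] bounds the expected number of stable *pairs* by $n(1+\log n)$. In all of these models the lists are independent given deterministic parameters. Intercorrelation itself has been studied by simulation [7], and in the extreme case $U=V$, where $S_n=1$ [2]. To our knowledge, the order of $\mathbf E S_n$ was not known for any Gaussian correlation $\rho\in(-1,1)\setminus\{0\}$.

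The difficulty is visible in (1.1). The relevant values of $H$ are about $1/n$, typically far below both marginal tails. The ordinary tail dependence coefficient, which vanishes for the Gaussian copula, says nothing about them. One needs the finer joint tail studied under the names of residual dependence and hidden regular variation [15, 20, 22]. On that scale the Gaussian joint tail factorizes locally, but only up to a relative error $o(1)$. Inserted in (1.1), such an error costs a factor $e^{o(n)}$.

In this paper we first make an exact change of variables, after which the approximate factorization enters only through one determinant. We obtain $\mathbf E S_n\le n^2$ for every law, and this order is sharp. For smooth strongly log-concave laws we obtain $\mathbf E S_n\sim e^{-1}n\ell_n$, where $\ell_n\asymp\log n$ is an explicit line integral. In particular, for the Gaussian copula,
$$\mathbf E S_n\sim\Bigl(1-\frac{\rho\arccos\rho}{\sqrt{1-\rho^2}}\Bigr)\frac{n\log n}{e},\qquad -1<\rho<1.\tag{1.3}$$
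The proofs do not use (1.2), which is recovered at $\rho=0$.

Section 2 introduces the change of variables, our assumptions and the joint tail estimates. The main results are proved in Sections 3.1 and 3.2, and examples follow in Section 3.3. Section 4 concludes.

Throughout, $L=\log n$, $x_+=\max(x,0)$ and $x\vee y=\max(x,y)$. Positive constants $c,C$ depend only on the law of $(U,V)$ and may change from line to line. Asymptotic estimates are asserted for all sufficiently large $n$.

## 2. Preliminaries

### 2.1 Cutoffs and demand

We describe matchings through cutoffs and demand, as in Azevedo and Leshno [5]. In this subsection we impose the following condition.

**Assumption A.** $(U,V)$ has a positive continuous density $f$ with continuous marginal densities.

Put
$$g(u,t)=\int_u^\infty f(x,t)\,dx=-\partial_tH(u,t),\qquad h(u,t)=\int_t^\infty f(u,v)\,dv .$$
We allow $u=-\infty$ in $H$ and $g$. The function $g$ is continuous by Scheffé's lemma, and it is bounded by $g(-\infty,t)$, the density of $V$.

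Fix *cutoffs* $\mathbf t=(t_1,\dots,t_n)\in\mathbb R^n$. A test man has independent copies $(U_k,V_k)$ of $(U,V)$, and picks his favorite among the women $k$ with $V_k>t_k$. Let $X_k=U_k$ if $V_k>t_k$, and $X_k=-\infty$ otherwise. Let $M_j=\max_{k\ne j}X_k$. He picks woman $j$, or nobody, with respective probabilities
$$D_j=\mathbf E\,H(M_j,t_j),\qquad D_0=\prod_k\Pr(V\le t_k).$$
Thus $\sum_{j=0}^nD_j=1$. Define
$$a_j=\mathbf E\,g(M_j,t_j),\qquad \nu_j(du)=a_j^{-1}g(u,t_j)\Pr(M_j\in du),\qquad \eta_k(u)=\frac{h(u,t_k)}{1-H(u,t_k)} .$$
For $1\le i,j\le n$ with $i\neq j$, set
$$P_{ji}=\int_{\mathbb R}\frac{\eta_i(u)}{\sum_{k\ne j}\eta_k(u)}\,\nu_j(du),\qquad P_{j0}=\nu_j(\{-\infty\}),\qquad P_{jj}=0.\tag{2.1}$$
These are the transition probabilities of a Markov chain absorbed at $0$. Row $j$ is the law of the second choice of a man who picks $j$ and sits exactly at her cutoff. Let $P=(P_{ji})_{1\le j,i\le n}$, and let $d_r$ be the minor of $I-P$ obtained by deleting row and column $r$.

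The cutoffs of a matching are the utilities that the women obtain in it. Let $S_n(B)$ count the stable matchings with cutoffs in $B$.

**Lemma 2.1.**

(a) *For Borel $B\subset\mathbb R^n$, we have $\mathbf E S_n(B)=n!\int_B\prod_ja_j\,d\mathbf t$. Given that a fixed matching is stable with cutoffs $\mathbf t$, the men's utilities are independent. The utility of the husband of $j$ is obtained by drawing $u$ from $\nu_j$, and then drawing from the density proportional to $f(\cdot,t_j)$ on $(u,\infty)$.*

(b) *The $D_i$ are continuously differentiable, with $\partial_jD_j=-a_j$ and $\partial_jD_i=a_jP_{ji}$ for $i\ne j$.*

(c) *If $t_i\le t_k$, then $\eta_i\ge\eta_k$, $D_i\ge D_k$, and $P_{ji}\ge P_{jk}$ for $j\notin\{i,k\}$.*

*Proof.* (a) By symmetry among the men, it suffices to consider the identity matching. Given $V_{jj}=t_j$ for all $j$, it is stable exactly when each man $j$ prefers woman $j$ to every woman $k$ with $V_{jk}>t_k$. These conditions concern independent rows of the array. Row $j$ contributes the weight $f(x,t_j)\Pr(M_j<x)\,dx\,dt_j$, where $x=U_{jj}$. Its integral in $x$ is $a_j\,dt_j$. Both claims follow.

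(b) Differentiate $D_j=\mathbf E H(M_j,t_j)$ and $D_i=\mathbf E[1-H(M_j,t_j);\,X_i=M_j>-\infty]$ in $t_j$. Given $M_j=u\in\mathbb R$, the maximum is attained at $i$ with probability $\eta_i(u)/\sum_{k\ne j}\eta_k(u)$. The case $i=0$ is the same with the event $M_j=-\infty$. Continuity follows by dominated convergence.

(c) As $t$ grows, $h(u,t)$ decreases and $1-H(u,t)$ increases. Now use (2.1) and $D_i=\int\eta_i(u)\prod_k(1-H(u,t_k))\,du$. ∎

Let $\Delta=\{w\in[0,1]^n:\sum_jw_j=1\}$, and let $W$ be uniform on $\Delta$. Put
$$w(\mathbf t)=(D_0+D_1,D_2,\dots,D_n)\in\Delta .$$
This map is a nonlinear replacement for the simplex coordinates that Pittel uses in the independent case [17, 19].

**Lemma 2.2.** *For $s\in\mathbb R$, Borel $B\subset\{\mathbf t:t_1=s\}$ and measurable $G\ge0$,*
$$(n-1)!\int_BG(w(\mathbf t))\;d_1\prod_{j\ge2}a_j\;dt_2\cdots dt_n=\mathbf E[G(W);\,W\in w(B)].$$

*Proof.* By Lemma 2.1(b), the Jacobian of $(t_2,\dots,t_n)\mapsto(D_2,\dots,D_n)$ has absolute value $d_1\prod_{j\ge2}a_j$. Injectivity follows from the usual argument for substitutes (cf. [6]). Let $\mathbf t\ne\mathbf t'$ agree in the first coordinate. We may assume that $A=\{j:t_j>t_j'\}$ is nonempty. A test man who picks from $A$ under $\mathbf t$ also does so under $\mathbf t'$. With positive probability he picks from $A$ under $\mathbf t'$ and picks nobody under $\mathbf t$. Hence $\sum_{j\in A}D_j(\mathbf t)<\sum_{j\in A}D_j(\mathbf t')$. The change of variables formula gives the claim. ∎

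**Lemma 2.3.** *If $t_1=\min_jt_j$, then $d_1\ge1/n$.*

*Proof.* Relabel so that $t_1\le\dots\le t_n$. Let $r_k$ be the probability that the chain started at $k$ returns to $k$ before leaving $\{k,\dots,n\}$. By Cramer's rule, the principal minor of $I-P$ on $\{k+1,\dots,n\}$, divided by that on $\{k,\dots,n\}$, is the expected number $1/(1-r_k)$ of visits to $k$ before leaving. Hence $d_1=\prod_{k=2}^n(1-r_k)$.

Such a return must be a jump from a state $j>k$. From there, each of $1,\dots,k-1$ is at least as likely as $k$, by Lemma 2.1(c). So the first entrance to $\{0,\dots,k\}$ after time zero is at each of $1,\dots,k$ with probability at least $r_k$. Therefore $r_k\le1/k$, and $d_1\ge\prod_{k=2}^n(1-1/k)=1/n$. ∎

### 2.2 Assumptions on the joint tail

For exact asymptotics we need a stronger condition, which implies Assumption A.

**Assumption B.** $(U,V)$ has density $f=e^{-\Psi}$, where $\Psi\in C^2(\mathbb R^2)$ and $K^{-1}I\preceq\nabla^2\Psi\preceq KI$ for some $K\ge1$.

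We impose it for the rest of this section. After a translation, $\Psi$ is minimal at the origin. Subscripts on $\Psi$ denote partial derivatives.

**Definition 2.4 (Frontier).** Let $\Gamma_n=\{\Psi=L,\ \Psi_u\ge0,\ \Psi_v\ge0\}$ be the Pareto frontier of the convex set $\{f\ge1/n\}$, and put
$$\ell_n=\int_{\Gamma_n}\Psi_v\,|dv|=\int_{\Gamma_n}\Psi_u\,|du| .$$

Let $\xi(t)$ be the minimizer of $\Psi(\cdot,t)$, and define
$$\lambda(u,t)=\frac{g(u,t)}{H(u,t)}=-\partial_t\log H(u,t),\qquad \Lambda(u,t)=\Psi_v(u\vee\xi(t),t).$$
The function $\xi$ is Lipschitz by the implicit function theorem, and hence so is $\Lambda$.

We use one elementary fact. Let $K^{-1}\le\chi''\le K$, let $x_0$ minimize $\chi$ on $[u,\infty)$, and let $X$ have density proportional to $e^{-\chi}$ there. Bounding $\chi$ by its two Taylor parabolas at $x_0$ gives
$$\int_u^\infty e^{-\chi}\asymp\frac{e^{-\chi(x_0)}}{1+\chi'(x_0)},\qquad \mathbf E|X-x_0|\le C.\tag{2.2}$$

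**Lemma 2.5.** *The following bounds hold for all $u,t\in\mathbb R$, and in (a) and (c) also for $u=-\infty$.*

(a) $|\lambda(u,t)-\Lambda(u,t)_+|\le C$.

(b) $|\partial_t\log h(u,t)|\le C(1+|u|+|t|)$ *and* $|\partial_u\partial_t\log h(u,t)|\le K$.

(c) *If $z_0$ minimizes $\Psi$ on $[u,\infty)\times[t,\infty)$, then $c(1+|z_0|)^{-2}e^{-\Psi(z_0)}\le H(u,t)\le Ce^{-\Psi(z_0)}$.*

*Proof.* (a) Applying (2.2) to $\chi=\Psi(\cdot,t)$ gives $-\partial_t\log g=\mathbf E\,\Psi_v(X,t)=\Lambda+O(1)$. Moreover, $\Lambda(u,\cdot)$ is nondecreasing, being the derivative of the convex function $\min_{x\ge u}\Psi(x,\cdot)$. Since it is also Lipschitz,
$$\int_0^\infty e^{-(\Lambda+C)y-Cy^2}dy\le\int_0^\infty\frac{g(u,t+y)}{g(u,t)}\,dy\le\int_0^\infty e^{-(\Lambda-C)y}dy .$$
The middle term is $1/\lambda$, and the left side is at least $1/(\Lambda_++C')$ for a constant $C'$. This proves (a).

(b) We have $-\partial_t\log h=f/h$, so the first bound follows from (2.2). Let $Y$ have the law of $V$ given $U=u$ and $V>t$. Then
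$$|\partial_u(f/h)|=(f/h)\,\bigl|\mathbf E[\Psi_u(u,Y)-\Psi_u(u,t)]\bigr|\le K(f/h)\,\mathbf E[Y-t].$$
A log-concave density has a nondecreasing hazard rate, so $\mathbf E[Y-t]\le h/f$.

(c) On the quadrant, $\Psi(z)\ge\Psi(z_0)+|z-z_0|^2/(2K)$. On the square $z_0+[0,(1+|z_0|)^{-1}]^2$, we have $\Psi\le\Psi(z_0)+C$. ∎

Let $z^*=(u^*,t^*)$ maximize $uv$ on $\{\Psi\le L\}\cap[0,\infty)^2$. The set $\{\Psi\le L\}$ lies between two centered discs with radii of order $\sqrt L$. Also $u^*\Psi_u(z^*)=t^*\Psi_v(z^*)$, and the sum of these two terms is at least $L-\Psi(0)$. Hence
$$u^*,\ t^*,\ \Psi_u(z^*),\ \Psi_v(z^*)\ \asymp\ \sqrt L.\tag{2.3}$$
Both derivatives remain of this order on an arc of length $c\sqrt L$ around $z^*$. Therefore $\ell_n\asymp L$.

Let $\tau$ be the largest second coordinate in $\{\Psi\le L\}$. For $0\le t\le\tau$, let $\gamma(t)\ge\xi(t)$ solve $\Psi(\gamma(t),t)=L$. For $t>\tau$, put $\gamma(t)=\xi(t)$. Set $\Lambda_n(t)=\Psi_v(\gamma(t),t)$. The point $z^*$ cuts $\Gamma_n$ into two arcs, and correspondingly
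$$\ell_n=\ell_n^V+\ell_n^U,\qquad \ell_n^V=\int_{t^*}^\tau\Lambda_n(t)\,dt .\tag{2.4}$$
Here $\ell_n^U$ is defined in the same way with the coordinates exchanged.

**Lemma 2.6.** *There is $\varepsilon_0>0$, with $t^*\ge2\varepsilon_0\sqrt L$, for which the following holds. Fix $b>0$. Uniformly in $u\in[-\infty,\infty)$ and $t\ge t^*-\varepsilon_0\sqrt L$ with $L^{-b}\le nH(u,t)\le L^b$,*
$$\Lambda(u,t)\ge\varepsilon_0\sqrt L,\qquad u\vee\xi(t)=\gamma(t)+O(\sqrt{\log L}),\qquad \lambda(u,t)=(1+o(1))\Lambda_n(t).$$

*Proof.* Take $z_0=(x_0,y_0)$ as in Lemma 2.5(c). Then $|z_0|\le C\sqrt L$ and $\Psi(z_0)=L+O(\log L)$. Both components of $\nabla\Psi(z_0)$ are nonnegative.

Convexity gives $\nabla\Psi(z^*)\cdot(z_0-z^*)\le O(\log L)$. Since $y_0\ge t^*-\varepsilon_0\sqrt L$, (2.3) yields $x_0-u^*\le C\varepsilon_0\sqrt L$. Suppose that $\Psi_v(z_0)\le\varepsilon_0\sqrt L$. Then strong convexity gives
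$$\frac{|z_0-z^*|^2}{2K}\le\Psi(z^*)-\Psi(z_0)+\nabla\Psi(z_0)\cdot(z_0-z^*)\le C\varepsilon_0L .$$
Thus $\Psi_v(z_0)\ge\Psi_v(z^*)-C\sqrt{\varepsilon_0L}$. This is a contradiction once $\varepsilon_0$ is small, and the choice of $\varepsilon_0$ does not depend on $b$.

Hence $\Psi_v(z_0)>\varepsilon_0\sqrt L$. This forces $z_0=(u\vee\xi(t),t)$ and proves the first claim. Both $x_0$ and $\gamma(t)$ are at least $\xi(t)$, and the values of $\Psi(\cdot,t)$ at these points differ by $O(\log L)$. Strong convexity gives the second claim. The third follows from the first two and Lemma 2.5(a). ∎

**Remark 2.7.** By Lemma 2.5(b), $h$ is asymptotically a product on any rectangle whose area tends to zero. For the Gaussian copula this reflects the known product form of the hidden limit measure [15, 20]. We need it along the whole frontier, where the two coordinates grow at different rates, as in [22].

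## 3. Asymptotic behavior of the number of stable matchings

### 3.1 A bound for arbitrary dependence

**Theorem 3.1.** *For every $n$ and every law of $(U,V)$ with continuous marginal distributions, $\mathbf E S_n\le n^2$.*

We prove a localized version, which will also dispose of atypical cutoffs later. Let $\bar w(\mathbf t)$ be the vector $(D_1,\dots,D_n)$ with $D_0$ added to the coordinate whose cutoff is smallest.

**Proposition 3.2.** *Under Assumption A, for every permutation invariant Borel set $B\subset\Delta$,*
$$\mathbf E S_n(\{\bar w\in B\})\le n^2\Pr(W\in B).$$

*Proof.* By symmetry, the left side is $n$ times the contribution of $\{t_1=\min_jt_j\}$. On this set $\bar w=w$, and its first coordinate is the largest by Lemma 2.1(c). Also $a_1\le g(-\infty,t_1)$, and $1\le nd_1$ by Lemma 2.3. Lemmas 2.1(a) and 2.2 therefore bound the left side by
$$n\cdot n\cdot\frac{n!}{(n-1)!}\int_{\mathbb R}g(-\infty,s)\,ds\;\Pr\bigl(W\in B,\ W_1=\max_jW_j\bigr)=n^2\Pr(W\in B).\qquad∎$$

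*Proof of Theorem 3.1.* Under Assumption A, take $B=\Delta$. In general, add $\delta$ times an independent standard normal variable to every utility. The resulting law satisfies Assumption A. The original lists have no ties almost surely, so they are unchanged for small $\delta$. Let $\delta\downarrow0$ and use bounded convergence. ∎

### 3.2 Exact asymptotics

**Theorem 3.3.** *Under Assumption B,*
$$\mathbf E S_n\sim e^{-1}\,n\,\ell_n\qquad(n\to\infty).$$
*In particular, $\mathbf E S_n\asymp n\log n$.*

The proof needs two lemmas, both under Assumption B. The first shows that comparable demands force nearly equal cutoffs.

**Lemma 3.4.** *Suppose that $t_k\ge t^*-\varepsilon_0\sqrt L$, that $D_k\ge1/(nL^4)$, and that at least $n/2$ cutoffs are at most $t_k$. Then for every $j\ne k$ with $t_j\le t_k$,*
$$D_j\ge\tfrac14\exp\bigl(c\sqrt L\,\min(t_k-t_j,1)\bigr)D_k .$$

*Proof.* Let $M'=\max_{i\ne j,k}X_i$ and $Y=H(M',t_k)$, so that $D_k\le\mathbf EY$. If $H(u,t_k)=x$, then each $X_i$ with $t_i\le t_k$ exceeds $u$ with probability at least $x$. Hence $\Pr(Y>x)\le(1-x)^{n/2-2}$, and
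$$\mathbf E[Y;\,L^{-5}\le nY\le L^2]\ge D_k-\frac1{nL^5}-e^{-L^2/3}\ge\frac{D_k}2 .$$
On the event in this expectation, Lemmas 2.5(a) and 2.6 give $\lambda(M',v)\ge c\sqrt L$ for $v\in[t_k-1,t_k]$. Thus $H(M',t_j)\ge Y\exp(c\sqrt L\min(t_k-t_j,1))$ there. Finally, $D_j\ge\Pr(V\le t_k)\,\mathbf EH(M',t_j)$ and $\Pr(V\le t_k)\ge1/2$. ∎

Put $m=\lceil n(1-L^{-3})\rceil$. Call an index *good* if its cutoff is among the $m$ smallest.

**Definition 3.5 (Regular cutoffs).** The vector $\mathbf t$ is *regular* if, after relabeling so that $t_1\le\dots\le t_n$,
$$t_m\ge t^*-\tfrac12\varepsilon_0\sqrt L,\qquad \max(D_0,D_1)\le L^2/n,\qquad D_m\ge1/(nL^4).$$

**Lemma 3.6.** *The following statements hold uniformly over regular $\mathbf t$ with $t_1\le\dots\le t_n$.*

(a) *$t_m-t_1\le C\log L/\sqrt L$ and $t_1\le\tau$.*

(b) *$a_j=(1+o(1))\Lambda_n(t_j)D_j$ for $j\le m$.*

(c) *$\sum_{j\le m}d_j\ge e-o(1)$. If moreover $D_0\le e^{-L^2}$ and $D_n\ge n^{-3}$, then $\sum_{j\le m}d_j=e+o(1)$.*

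*Proof.* **Step 1 (The cutoffs).** Lemma 3.4 with $k=m$ and $j=1$ gives the first claim of (a). In particular $t_1\ge t^*-\varepsilon_0\sqrt L$, so $\Pr(V>t_k)\le n^{-c}$ for all $k$.

Let $F(u)=\sum_kH(u,t_k)$. Since $F(-\infty)=-(1+o(1))\log D_0$, we have
$$F(-\infty)\ge L/2.\tag{3.1}$$
Hence $\Pr(V>t_1)\ge L/(2n)$. Lemma 2.5(c) gives $\Pr(V>\tau)\le C/n$, so $t_1\le\tau$.

**Step 2 (A window for the men's utilities).** Define $u_-<u_0<u_+$ by
$$F(u_-)=\sqrt L,\qquad F(u_0)=1,\qquad F(u_+)=L^{-2},$$
and let $J=[u_-,u_+]$. Since $F(u)\le n\Pr(U>u)$, we have $u_+\le C\sqrt L$. Thus $\lambda(u,t)\le C\sqrt L$ for $u\le u_+$ and $t\in[t_1,t_m]$. By (a), $H(u,t_1)\le L^CH(u,t_m)$ for such $u$. As $mH(u,t_m)\le F(u)\le nH(u,t_1)$, we obtain
$$L^{-C}F(u)\le nH(u,t_j)\le L^CF(u),\qquad u\le u_+,\ j\le m.\tag{3.2}$$
So Lemma 2.6 applies to $(u,t_j)$ for all $u\in J$ and $j\le m$.

We claim that $u_-\ge\xi(t_1)$. Otherwise $u_-\le\xi(t_k)+1$ for all $k\le m$. Then (2.2) gives $g(u_-,t_k)\ge c\,g(-\infty,t_k)$. Lemmas 2.5(a) and 2.6 give $\lambda(u_-,t_k)\le2\lambda(-\infty,t_k)$. Hence $H(u_-,t_k)\ge cH(-\infty,t_k)$. Summing over $k\le m$ and using (3.1), we get $F(u_-)\ge cL$, a contradiction.

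Lemma 2.6 now shows that
$$|u-\gamma(t_1)|\le C\sqrt{\log L},\qquad u\in J.\tag{3.3}$$

**Step 3 (Contributions from outside the window).** For every $j$, we have $\Pr(M_j\le u_0)\ge e^{-1-o(1)}\ge1/3$. Since $g$ decreases in $u$,
$$a_j\ge g(u_0,t_j)/3,\qquad \nu_j((u_+,\infty))\le3F(u_+)=3L^{-2}.\tag{3.4}$$
Let $j\le m$ and $-\infty\le u<u_-$. By (3.2) and the bounds on $\lambda$, we have $g(u,t_j)\le L^CF(u)\,g(u_0,t_j)$. Also $\Pr(M_j\le u')\le e^{1-F(u')}$ for all $u'$, so $\Pr(F(M_j)\ge x)\le e^{1-x}$. Therefore
$$\nu_j([-\infty,u_-))\le3L^C\,\mathbf E[F(M_j);\,M_j<u_-]\le3L^C(\sqrt L+1)e^{1-\sqrt L}.$$
The same argument works with $H$ in place of $g$. Thus, for $j\le m$,
$$\nu_j(J^c)\le4L^{-2},\qquad \mathbf E[H(M_j,t_j);\,M_j\notin J]\le4L^{-2}D_j,\tag{3.5}$$
where $J^c$ includes $-\infty$. On $J$ we have $g(u,t_j)=(1+o(1))\Lambda_n(t_j)H(u,t_j)$ by Lemma 2.6. This proves (b).

**Step 4 (The good rows of $P$).** Put $p_i=\eta_i(u_0)/\sum_{k\le m}\eta_k(u_0)$ for $i\le m$, and $p_i=0$ for $i>m$. By (a) and the first bound of Lemma 2.5(b), $\max_ip_i\le L^C/n$.

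The rectangle $J\times[t_1,t_m]$ has area $o(1)$, by (a) and (3.3). The second bound of Lemma 2.5(b), together with $1-H=1-o(1)$, therefore gives
$$\frac{\eta_i(u)}{\sum_{k\le m}\eta_k(u)}=(1+o(1))p_i,\qquad u\in J,\ i\le m .$$
By monotonicity, the indices $k>m$ carry at most a fraction $L^{-3}$ of $\sum_k\eta_k(u)$. Monotonicity also bounds the integrand in (2.1) by $2/i$, for all $u$ and $j$. Hence $P_{ji}\le2/i$ for all $i,j\ge1$, and (3.5) yields
$$|P_{ji}-p_i|\le o(1)p_i+8L^{-2}/i,\qquad i,j\le m,\ i\ne j.\tag{3.6}$$

**Step 5 (The determinant).** Let $\hat P$ be the stochastic matrix obtained from $P$ by adding $P_{j0}$ to $P_{j1}$ in every row. Let $N=\hat P-\mathbf 1p^{\mathsf T}$. Then $|N_{ji}|\le2/i$ for all $i,j$. By (3.5) and (3.6), we have $\operatorname{tr}N=-1+o(1)$ and
$$|N_{ji}|\le\bigl(o(1)+1_{\{i=j\}}\bigr)p_i+12L^{-2}/i,\qquad i,j\le m .$$
Introduce weights $v_i=1$ for $i\le m$ and $v_i=L^{3/2}$ for $i>m$. We have $\sum_{i>m}2v_i/i=O(L^{-3/2})$, and every row of $N$ has absolute sum at most $2$. It follows that
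$$\kappa:=\max_j\frac1{v_j}\sum_i|N_{ji}|v_i=o(1).$$
Next let $c_i=\max_j|N_{ji}|/v_j$. Then $c_i\le2p_i+14L^{-3/2}/i$ for $i\le m$, and $c_i\le2/i$ for $i>m$. So $\sum_ic_iv_i\le3$. For $k\ge2$ we obtain
$$|\operatorname{tr}N^k|\le\sum_ic_i\sum_j|(N^{k-1})_{ij}|v_j\le3\kappa^{k-1}.$$
Consequently,
$$\det(I-N)=\exp\Bigl(-\sum_{k\ge1}\frac{\operatorname{tr}N^k}k\Bigr)=e+o(1).$$

Let $\hat d_r$ be the analogue of $d_r$ for $\hat P$. The matrix-tree theorem [9] states that $d_r$ is the probability that no cycle appears when each $j\in\{1,\dots,n\}\setminus\{r\}$ independently chooses a successor according to (2.1). The same holds for $\hat d_r$ with $0$ replaced by $1$, loops counting as cycles. Coupling the choices gives
$$0\le\hat d_r\le d_r\le\hat d_r+\sum_jP_{j0}.\tag{3.7}$$
The rows of $I-\hat P$ sum to zero, so all cofactors in row $j$ equal $\hat d_j$. Hence
$$\sum_j\hat d_j=\det(I-\hat P+\mathbf 1p^{\mathsf T})=e+o(1),\qquad \hat d_i=\sum_j\hat d_j\hat P_{ji}\le C/i .$$
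Thus $\sum_{j\le m}\hat d_j=e+o(1)$, and (3.7) proves the first claim of (c).

For the second claim, $\Pr(V>t_n)\ge D_n\ge n^{-3}$ gives $t_n\le C\sqrt L$. Since $|u_0|\le C\sqrt L$, (3.4) gives $a_j\ge n^{-C}$ for all $j$. Therefore $P_{j0}\le CD_0/a_j\le n^Ce^{-L^2}$. Apply (3.7) again. ∎

*Proof of Theorem 3.3.* Fix a small $\varepsilon\in(0,\varepsilon_0/2)$.

**Step 1 (Splitting the frontier).** Let $T^V$ count the stable matchings whose $m$-th smallest cutoff is at least $t^*-\varepsilon\sqrt L$. Let $R^V$ count those whose cutoffs are all at least $t^*+\varepsilon\sqrt L$. Define $T^U$ and $R^U$ likewise, using the men's utilities and $u^*$. Lemma 2.5(c) and (2.3) give
$$H(u^*-\varepsilon\sqrt L,\,t^*-\varepsilon\sqrt L)\ge n^{-1+c\varepsilon},\qquad H(u^*+\varepsilon\sqrt L,\,t^*+\varepsilon\sqrt L)\le n^{-1-c\varepsilon}.$$
Suppose that a matching violates the conditions of both $T^U$ and $T^V$. Given the utilities of its couples, at least $m^2-n$ pairs block it independently, each with probability at least $n^{-1+c\varepsilon}$. The expected number of such stable matchings is at most $n!\exp(-(m^2-n)n^{-1+c\varepsilon})=o(1)$.

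The expected number counted by both $R^U$ and $R^V$ is at most $n!\,n^{-(1+c\varepsilon)n}=o(1)$. Hence
$$\mathbf ER^U+\mathbf ER^V-o(1)\le\mathbf ES_n\le\mathbf ET^U+\mathbf ET^V+o(1).\tag{3.8}$$
Assumption B is symmetric in the two coordinates, so it suffices to estimate $\mathbf ET^V$ and $\mathbf ER^V$.

**Step 2 (Upper bound).** Let $\mathcal W$ be the set of $w\in\Delta$ with $\max_jw_j\le L^2/n$ and at least $m$ entries of size at least $1/(nL^4)$. Then $\Pr(W\notin\mathcal W)=o(n^{-2})$. Indeed,
$$\Pr(\max_jW_j>L^2/n)\le n(1-L^2/n)^{n-1}.$$
For the second condition, write $W_j=\omega_j/\sum_k\omega_k$ with independent standard exponentials $\omega_j$. The sum exceeds $2n$ with exponentially small probability. The number of $\omega_j$ below $2L^{-4}$ is binomial with mean at most $2nL^{-4}$, so it exceeds $nL^{-3}$ with probability at most $e^{-cn/L^3}$.

By Proposition 3.2, the matchings counted by $T^V$ with irregular cutoffs contribute $o(1)$ to its mean. For regular cutoffs, insert $1\le(e^{-1}+o(1))\sum_{j\text{ good}}d_j$ in Lemma 2.1(a), and use symmetry in $j$. This gives
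$$\mathbf ET^V\le(e^{-1}+o(1))\,n\cdot n!\int a_1\,d_1\prod_{j\ge2}a_j\,d\mathbf t+o(1).$$
The integral runs over the regular $\mathbf t$ that satisfy the condition of $T^V$ and for which the index $1$ is good. By Lemma 3.6, on this set $t^*-2\varepsilon\sqrt L\le t_1\le\tau+1$ and $a_1\le(1+o(1))|\Lambda_n(t_1)|\,w_1(\mathbf t)$.

Apply Lemma 2.2 with $G(w)=w_1$. Since $\mathbf EW_1=1/n$ and $|\Lambda_n|\le C\sqrt L$ on this range,
$$\mathbf ET^V\le(e^{-1}+o(1))\,n\,(\ell_n^V+C\varepsilon L).\tag{3.9}$$

**Step 3 (Attainable demands).** Let $\mathcal W'$ consist of those $w\in\mathcal W$ for which $w_1\ge1/(nL)$, $\min_jw_j\ge n^{-3}$, and at least $n-m$ entries are below $1/(2nL)$. The exponential representation gives $\Pr(W\in\mathcal W')\to1$. Since $\mathbf E(nW_1)^2\le2$, also $\mathbf E[nW_1;\,W\in\mathcal W']\to1$.

Let $\mathcal R$ be the set of regular $\mathbf t$ with
$$\min_jt_j\ge t^*+\varepsilon\sqrt L,\qquad D_0\le e^{-L^2},\qquad \min_{j\ge1}D_j\ge n^{-3}.$$
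Fix $s\in[t^*+2\varepsilon\sqrt L,\,\tau-\varepsilon\sqrt L]$ and $w\in\mathcal W'$. We claim that $w=w(\mathbf t)$ for some $\mathbf t\in\mathcal R$ with $t_1=s$ and with the index $1$ good.

Minimize $\sum_{j\ge2}t_j$ over the nonempty closed set
$$\{\mathbf t:\ t_1=s,\ \ t_j\ge s-1\text{ and }D_j\le w_j\text{ for all }j\ge2\}.$$
Lowering one cutoff does not increase the other demands. So at a minimizer, each $j\ge2$ satisfies $D_j=w_j$ or $t_j=s-1$.

At least $m-1$ indices $j\ge2$ have $w_j\ge1/(nL^4)$. Let $k$ be one with the largest cutoff. Either $t_k=s-1$, or $D_k=w_k$ and Lemma 3.4 applies to $k$. In both cases,
$$t_k<t_j+\tfrac12\quad\text{for every }j\ge1\text{ with }D_j\le L^2/n.\tag{3.10}$$
Lemma 2.5(c) and the convexity of $\min_x\Psi(x,\cdot)$ give $\Pr(V>s+1)\ge n^{-1+c\varepsilon}$. Therefore
$$t_k\le s+1\quad\Longrightarrow\quad D_0\le\Pr(V\le s+1)^{m-1}\le e^{-L^2}.\tag{3.11}$$

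Suppose that $t_j=s-1$ for some $j\ge2$. Then $t_k<s-1/2$ by (3.10), so at least $n/2$ cutoffs lie below $t_1$. If $D_1\ge1/(nL^4)$, Lemma 3.4 applied to the index $1$ would give $D_j>L^2/n$, which is false. Together with (3.11), this shows that $D_0+D_1<1/(nL)\le w_1$. But $D_0+D_1=1-\sum_{i\ge2}D_i\ge w_1$, a contradiction.

Hence $D_j=w_j$ for all $j\ge2$, that is, $w(\mathbf t)=w$. In particular $D_1\le L^2/n$. Now (3.10) with $j=1$ and (3.11) give $D_0\le e^{-L^2}$. So $D_1=(1-o(1))w_1\ge1/(2nL)$, and $\mathbf t\in\mathcal R$. At least $n-m$ indices have smaller demand than the index $1$, and hence a larger cutoff. Thus $1$ is good, and the claim is proved.

**Step 4 (Lower bound).** On $\mathcal R$, Lemma 3.6(c) gives $1\ge(e^{-1}-o(1))\sum_{j\text{ good}}d_j$. Argue as in Step 2, using Step 3 and Lemmas 2.2 and 3.6(b). We obtain
$$\mathbf ER^V\ge(e^{-1}-o(1))\,n^2\,\mathbf E[W_1;\,W\in\mathcal W']\int_{t^*+2\varepsilon\sqrt L}^{\tau-\varepsilon\sqrt L}\Lambda_n(s)\,ds\ge(e^{-1}-o(1))\,n\,(\ell_n^V-C\varepsilon L).$$
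Combine this with (3.8), (3.9), their analogues for $U$, and (2.4). Since $\ell_n\asymp L$, letting $n\to\infty$ and then $\varepsilon\downarrow0$ completes the proof. ∎

The same estimates locate all stable matchings at once. We use a union bound after resampling the men's utilities, as in [3].

**Corollary 3.7.** *Let Assumption B hold and fix $\zeta>0$. With probability tending to one, every stable matching has the following property. There is $(u,v)\in\Gamma_n$ such that all but $\zeta n$ men have utility within $C\sqrt{\log\log n}$ of $u$, and all but $\zeta n$ women have utility within the same distance of $v$.*

*Proof.* By Steps 1 and 2 of the last proof, with high probability every stable matching is regular on at least one side. By symmetry, consider regular cutoffs $t_1\le\dots\le t_n$, and take $(u,v)=(\gamma(t_1),t_1)$. This point lies on $\Gamma_n$, since $t_1\le\tau$ and $\Lambda_n(t_1)>0$. The assertion for the women is Lemma 3.6(a).

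Now condition on a fixed matching being stable with these cutoffs. By Lemma 2.1(a), (2.2), (3.3) and (3.5), the husbands of the good women have independent utilities, each within $C\sqrt{\log L}$ of $u$ with probability $1-o(1)$. The probability that more than $\zeta n/2$ of them fail is at most $2^n\,o(1)^{\zeta n/2}\le e^{-n}$. By Theorem 3.1, the expected number of such exceptional stable matchings is at most $n^2e^{-n}$. ∎

### 3.3 Models and examples

**Example 3.8 (Gaussian copula).** Let $(U,V)$ be standard bivariate normal with correlation $\rho=\cos\beta$, where $0<\beta<\pi$. Assumption B holds. With $r^2=2(L-\Psi(0))$, the level curve $\{\Psi=L\}$ is parametrized by
$$u=r\cos(\beta-\varphi),\qquad v=r\cos\varphi .$$
On it, $\Psi_u=r\sin\varphi/\sin\beta$ and $\Psi_v=r\sin(\beta-\varphi)/\sin\beta$. So $\Gamma_n$ corresponds to $0\le\varphi\le\beta$, and
$$\ell_n=\frac{r^2}{\sin\beta}\int_0^\beta\sin\varphi\,\sin(\beta-\varphi)\,d\varphi=\frac{r^2}2\,(1-\beta\cot\beta).$$
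Theorem 3.3 gives (1.3). The constant $1-\beta\cot\beta$ decreases strictly from $\infty$ to $0$ as $\rho$ runs from $-1$ to $1$. It is about $2.21$ at $\rho=-1/2$ and $0.40$ at $\rho=1/2$.

Corollary 3.7 places all stable matchings near an arc of an ellipse. A utility $x\sqrt{2L}$, with $0<x\le1$, is exceeded on average by $n^{1-x^2+o(1)}$ candidates. So for $\rho\ge0$ the arc corresponds to the rank exponents $\sin^2(\beta-\varphi)$ and $\sin^2\varphi$. At $\rho=0$ these add up to one, which is the logarithmic form of the law of hyperbola.

**Example 3.9 (A shared component).** Let $U=Z+Y_1$ and $V=\pm Z+Y_2$ with $Z,Y_1,Y_2$ independent. Suppose that each has a density $e^{-\chi}$, where $\chi\in C^2$ and $\chi''$ lies between two positive constants. The negative log-density of $(U,V,Z)$ then has Hessian between two positive multiples of the identity. Integrating out $Z$ preserves the lower bound by [8], and the upper bound by direct differentiation. Thus Assumption B holds, and $\mathbf ES_n\asymp n\log n$.

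**Example 3.10 (Zero-sum preferences).** Let $V=-U$. We show that
$$\mathbf ES_n\sim e^{-\pi^2/6}\,n^2,$$
so the order in Theorem 3.1 cannot be improved.

Take $U$ uniform on $[0,1]$. Then (1.1) becomes $\mathbf ES_n=n!\int_{[0,1]^n}\prod_{i<j}(1-|x_i-x_j|)\,dx$. Order the $x_i$, let $y_1,\dots,y_{n-1}$ be the gaps, and put $y_{ij}=y_i+\dots+y_{j-1}$. We have $\sum_{i<j}y_{ij}=\sum_kk(n-k)y_k$. Substituting $y_k=\omega_k/(k(n-k))$, with independent standard exponentials $\omega_k$, gives
$$\mathbf ES_n=n^2\,\mathbf E\Bigl[\Bigl(1-\sum_ky_k\Bigr)_+\prod_{i<j}(1-y_{ij})e^{y_{ij}}\Bigr].$$
The integrand lies in $[0,1]$, and $\sum_ky_k\to0$ in probability. Hence the logarithm of the product is $-(\tfrac12+o(1))\sum_{i<j}y_{ij}^2$ in probability. Moreover,
$$\sum_{i<j}y_{ij}^2=\sum_{k,l}c_{kl}\,\omega_k\omega_l,\qquad c_{kl}=\frac1{\max(k,l)\,(n-\min(k,l))}.$$
Induction on $n$ gives $\sum_{1\le l\le k<n}c_{kl}=\sum_{k<n}k^{-2}$. The row sums of $(c_{kl})$ and its trace are $O(L/n)$. So the quadratic form has mean $\pi^2/3+o(1)$ and variance $O(L^2/n)$. Bounded convergence proves the claim.

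## 4. Conclusion

Dependence between the two utilities of a pair never raises the expected number of stable matchings above $n^2$. For smooth strongly log-concave laws it does not change the order $n\log n$. It changes the constant, through the shape of the joint tail at probability level $1/n$.

Three questions remain open here. First, Theorem 3.3 concerns the mean, and we have not shown that $S_n$ concentrates around it. Second, for asymptotically dependent copulas the local product form fails, and the determinant in Lemma 3.6 need not tend to $e$. Third, the best asymptotic constant in Theorem 3.1 is located only within $[e^{-\pi^2/6},1]$.
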